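\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The energy condition is not necessary]{A short proof that the energy condition is not necessary for elliptic singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawyer, Shen and Uriarte-Tuero proved that an elliptic singular integral on the line can be bounded from $L^{2}(\sigma)$ to $L^{2}(\omega)$ even though the pair $(\sigma,\omega)$ violates the backward energy condition. We give a short, self-contained proof. We keep their flattened Hilbert transform, but take for $\omega$ the equidistributed measure on a Cantor set whose ratios tend rapidly to zero. The norm inequality then follows from Bessel's inequality for the Haar system and a geometric series, without testing conditions or a $T1$ theorem. The same argument gives a counterexample for every odd standard convolution kernel with $\liminf_{t\to0^{+}}t^{2}|K'(t)|=0$.
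\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the energy condition in the two weight theory of singular integrals, and the reason it can fail for a bounded elliptic operator. We begin by recalling how the condition arose. By a \emph{weight} we mean a locally finite positive Borel measure $\mu$ on $\mathbb{R}$, and for an interval $I$ we write $|I|_{\mu}\equiv\mu(I)$ and
\begin{equation*}
\mathrm{P}(I,\mu)\equiv\int_{\mathbb{R}}\frac{|I|}{(|I|+\operatorname{dist}(x,I))^{2}}\,d\mu(x).
\end{equation*}

Hunt, Muckenhoupt and Wheeden \cite{HuMuWh} characterized the one weight inequality for the Hilbert transform $H$ by the $A_{2}$ condition. For the two weight inequality
\begin{equation}
\Vert T(f\sigma)\Vert_{L^{2}(\omega)}\leq\mathfrak{N}\,\Vert f\Vert_{L^{2}(\sigma)}  \label{norm}
\end{equation}
with $T=H$, Nazarov, Treil and Volberg conjectured that it is enough to bound $\mathrm{P}(I,\sigma)\mathrm{P}(I,\omega)$ and to test $H$ and its adjoint on indicators of intervals. They proved this in \cite{NTV} under additional \emph{pivotal} conditions. Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr} found that the pivotal conditions are not necessary, and that they become necessary once the following factor is inserted.

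\begin{definition}
The \emph{energy} $\mathsf{E}(I,\mu)$ is given by
\begin{equation*}
\mathsf{E}(I,\mu)^{2}\equiv\frac{1}{|I|_{\mu}}\int_{I}\left(\frac{x-m}{|I|}\right)^{2}d\mu(x),\qquad m\equiv\frac{1}{|I|_{\mu}}\int_{I}x\,d\mu(x),
\end{equation*}
and is $0$ if $|I|_{\mu}=0$. The pair $(\sigma,\omega)$ satisfies the \emph{backward Energy Condition} if there is $\mathcal{E}^{\ast}<\infty$ such that
\begin{equation}
\sum_{r\geq1}|I_{r}|_{\sigma}\,\mathsf{E}(I_{r},\sigma)^{2}\,\mathrm{P}(I_{r},\mathbf{1}_{I_{0}}\omega)^{2}\leq(\mathcal{E}^{\ast})^{2}\,|I_{0}|_{\omega}  \label{energy}
\end{equation}
whenever an interval $I_{0}$ is partitioned into intervals $I_{r}$. The \emph{forward} condition has $\sigma$ and $\omega$ exchanged.
\end{definition}

Necessity of the energy conditions for $H$ was an essential step in the proof of the conjecture by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, which Hyt\"{o}nen \cite{Hyt} extended to weights with common point masses. For general Calder\'{o}n-Zygmund operators, the $T1$ theorem of Sawyer, Shen and Uriarte-Tuero \cite{SaShUr1} has energy conditions among its hypotheses. The same authors showed in \cite{SaShUr2} that ellipticity and (\ref{norm}) do not imply (\ref{energy}). Sawyer \cite{Saw2} later found simpler counterexamples for Riesz transforms in $\mathbb{R}^{n}$, $n\geq2$, but these spread the measures in a second direction, which is not available on the line. Both results appear in \cite{SaShUr3}. Our purpose is to give an elementary proof of the one-dimensional theorem.

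\subsection{Statements of theorems}

All of our kernels have the form $K(x-y)$ with $K$ real-valued. Such a kernel is \emph{standard} if, for some $\delta>0$ and all $t\neq0$,
\begin{equation}
|K(t)|\leq\frac{C_{CZ}}{|t|},\quad|K'(t)|\leq\frac{C_{CZ}}{t^{2}},\quad|K'(s)-K'(t)|\leq\frac{C_{CZ}}{t^{2}}\left|\frac{s-t}{t}\right|^{\delta}\ \text{ for }|s-t|\leq\frac{|t|}{2},  \label{standard}
\end{equation}
and it is \emph{elliptic} if $|K(t)|\geq c/|t|$ for some $c>0$. As in \cite{SaShUr2}, a \emph{singular integral} $T$ consists of a standard kernel together with cutoffs $\{\eta_{\varepsilon,R}\}_{0<\varepsilon<R<\infty}$ for which the functions $K_{\varepsilon,R}(t)\equiv\eta_{\varepsilon,R}(|t|)K(t)$ are bounded and compactly supported. We allow any cutoffs with values in $[0,1]$ whose total variations are bounded by a fixed number $V$. The sharp cutoffs $\mathbf{1}_{[\varepsilon,R]}$ have $V=2$, as do all cutoffs, smooth or not, that first increase from $0$ to $1$ and then decrease to $0$.

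\begin{definition}
The singular integral $T$ \emph{satisfies the norm inequality} (\ref{norm}) if there is $\mathfrak{N}<\infty$ such that $\Vert K_{\varepsilon,R}\ast(f\sigma)\Vert_{L^{2}(\omega)}\leq\mathfrak{N}\Vert f\Vert_{L^{2}(\sigma)}$ for all $f\in L^{2}(\sigma)$ and all $0<\varepsilon<R<\infty$.
\end{definition}

\begin{theorem}[Sawyer, Shen and Uriarte-Tuero \cite{SaShUr2}]
\label{main}There are an elliptic singular integral $H_{\flat}$ on $\mathbb{R}$ and a weight pair $(\sigma,\omega)$ for which the norm inequality (\ref{norm}) holds with $T=H_{\flat}$, while the backward Energy Condition (\ref{energy}) holds for no finite $\mathcal{E}^{\ast}$.
\end{theorem}

Here is the plan of the proof, together with the origin of each ingredient.

\begin{itemize}
\item The weight $\omega$ is a Cantor measure, and $\sigma$ puts mass comparable to $|I|^{2}/|I|_{\omega}$ in the gap of each interval $I$ of the construction. This pattern comes from \cite{LaSaUr} and, as explained in \cite{Lac2}, goes back to \cite{Saw}.

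\item Each mass is spread over an interval, so that the energy sum diverges, and the kernel $1/t$ is flattened, so that the operator does not notice the spreading. Both ideas, and the computation in Subsection \ref{fails}, are from \cite{SaShUr2}.

\item In \cite{SaShUr2} the Cantor set is self-similar. The part of $\omega$ outside $I$ then contributes a fixed fraction of $|I|_{\omega}/|I|$ to $H_{\flat}\omega$ in the gap of $I$, and this has to be cancelled exactly by redistributing $\omega$. We instead let the ratios of the Cantor set tend rapidly to zero. The outside contributions become summable in absolute value, and no redistribution is needed. (Sparse Cantor sets are a familiar way to decouple scales for Riesz transforms; see e.g. \cite[Section 6]{EiNaVo}.)

\item The contribution of $I$ itself to $H_{\flat}(g\omega)$ is a multiple of a Haar coefficient of $g$, so Bessel's inequality gives the norm inequality directly. This replaces the verification in \cite{SaShUr2} of the Muckenhoupt, testing, weak boundedness and energy conditions for an auxiliary weight pair, as well as the appeal to the $T1$ theorem of \cite{SaShUr1}.
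\end{itemize}

It is also shown in \cite{SaShUr2} that the energy conditions \emph{are} necessary when an elliptic kernel is in addition \emph{gradient elliptic}. For odd $K$ this means, up to the sign of $K$, that $\inf_{t>0}t^{2}|K'(t)|>0$. A change of parameters in our proof gives the following partial converse.

\begin{theorem}
\label{general}Let $T$ be a singular integral whose kernel $K$ is odd and satisfies
\begin{equation*}
\liminf_{t\to0^{+}}t^{2}|K'(t)|=0.
\end{equation*}
Then there is a weight pair for which (\ref{norm}) holds and (\ref{energy}) fails.
\end{theorem}

Sections \ref{cantor} to \ref{conditions} contain the complete proof of Theorem \ref{main}, which uses no result from the papers cited above. Theorem \ref{general} is proved in Section \ref{noflat}.

\section{A sparse Cantor set and the weight pair\label{cantor}}

\subsection{The Cantor construction}

Let $r_{k}\equiv16^{-k^{2}}$ for $k\geq0$, so that
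\begin{equation}
r_{k}\leq16^{-k}\,r_{k-1},\qquad k\geq1.  \label{sparse}
\end{equation}
Starting from $\mathcal{D}_{0}\equiv\{[-r_{0},r_{0}]\}$, we define families $\mathcal{D}_{k}$ of $2^{k}$ disjoint intervals $I=[c_{I}-r_{k},c_{I}+r_{k}]$. The \emph{children} $I_{-}$ and $I_{+}$ of $I\in\mathcal{D}_{k}$ are the closed subintervals of length $2r_{k+1}$ at its left and right ends, and $\mathcal{D}_{k+1}$ consists of all these children. Put $\mathcal{D}\equiv\bigcup_{k\geq0}\mathcal{D}_{k}$, and for $I\in\mathcal{D}_{k}$ let
\begin{equation}
L_{I}\equiv\left[c_{I}-\tfrac{1}{4}r_{k},\,c_{I}+\tfrac{1}{4}r_{k}\right],\qquad F_{k}\equiv\left[\tfrac{1}{2}r_{k},\,\tfrac{3}{2}r_{k}\right].  \label{LF}
\end{equation}
The intervals $F_{k}$ are pairwise disjoint. Since $2r_{k+1}\leq\frac{1}{8}r_{k}$, the gap between $I_{-}$ and $I_{+}$ contains $L_{I}$ and is longer than $r_{k}$. In particular the intervals $L_{I}$, $I\in\mathcal{D}$, are pairwise disjoint too.

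We need two facts about distances. Two distinct members of $\mathcal{D}_{k}$ are separated by the gap of an interval of an earlier generation, and so
\begin{equation}
\operatorname{dist}(I,J)\geq r_{k-1}\qquad\text{for distinct }I,J\in\mathcal{D}_{k}.  \label{far}
\end{equation}
Points of $I_{\pm}$ are within $\frac{1}{8}r_{k}$ of $c_{I}\pm r_{k}$, and points of $L_{I}$ are within $\frac{1}{4}r_{k}$ of $c_{I}$, and so
\begin{equation}
\pm(x-y)\in F_{k}\qquad\text{for }I\in\mathcal{D}_{k},\ x\in I_{\pm},\ y\in L_{I}.  \label{near}
\end{equation}

\subsection{The two measures}

Let $\omega$ be the Cantor probability measure determined by $|I|_{\omega}=2^{-k}$ for $I\in\mathcal{D}_{k}$. Let $\sigma$ be the measure carried by $\bigcup_{I\in\mathcal{D}}L_{I}$ that is uniformly distributed on each $L_{I}$, with
\begin{equation*}
|L_{I}|_{\sigma}\equiv2^{k}r_{k}^{2},\qquad I\in\mathcal{D}_{k}.
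\end{equation*}
Its total mass $\sum_{k}4^{k}r_{k}^{2}$ is finite by (\ref{sparse}).

\section{The flattened Hilbert transform}

Take a smooth nonincreasing function $K_{\flat}$ on $[1,16]$ that equals $1$ on $[1,2]$ and $\frac{1}{16}$ on $[8,16]$. Extend it to $\mathbb{R}\setminus\{0\}$ by
\begin{equation*}
K_{\flat}(16t)=\tfrac{1}{16}K_{\flat}(t),\qquad K_{\flat}(-t)=-K_{\flat}(t).
\end{equation*}
Then $K_{\flat}=1$ on $[\frac{1}{2},2]$, so the pieces join smoothly. On $[1,16]$, and hence for all $t\neq0$ by scaling and symmetry, we have
\begin{equation*}
\tfrac{1}{8}\leq tK_{\flat}(t)\leq8,\qquad|K_{\flat}'(t)|\lesssim|t|^{-2},\qquad|K_{\flat}''(t)|\lesssim|t|^{-3}.
\end{equation*}
Thus $K_{\flat}$ is elliptic, and is standard with $\delta=1$. Because $r_{k}$ is a power of $16$,
\begin{equation}
K_{\flat}(t)=\frac{1}{r_{k}},\qquad t\in F_{k}.  \label{flat}
\end{equation}
Let $H_{\flat}$ be the singular integral with kernel $K_{\flat}$ and any of the allowed families of cutoffs. The kernel of \cite{SaShUr2}, with $N=16$ and $\frac{2}{3}\leq\rho<1$ in the notation used there, is also odd and satisfies (\ref{flat}), and it would serve equally well.

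\section{The energy condition and the norm inequality\label{conditions}}

\subsection{Failure of the backward Energy Condition\label{fails}}

Take $I_{0}=[-r_{0},r_{0}]$, so that $\mathbf{1}_{I_{0}}\omega=\omega$ and $|I_{0}|_{\omega}=1$. Let $I\in\mathcal{D}_{k}$. Since $\sigma$ is uniform on $L_{I}$, we have $\mathsf{E}(L_{I},\sigma)^{2}=\frac{1}{12}$. Since $|L_{I}|+\operatorname{dist}(x,L_{I})\leq2r_{k}$ for $x\in I$, we have $\mathrm{P}(L_{I},\omega)\geq2^{-k}|L_{I}|/(4r_{k}^{2})$. Therefore
\begin{equation}
\sum_{I\in\mathcal{D}_{k}}|L_{I}|_{\sigma}\,\mathsf{E}(L_{I},\sigma)^{2}\,\mathrm{P}(L_{I},\omega)^{2}\geq\sum_{I\in\mathcal{D}_{k}}\frac{2^{-k}}{192}\left(\frac{|L_{I}|}{r_{k}}\right)^{2},  \label{generation}
\end{equation}
and the right side equals $\frac{1}{768}$ because $|L_{I}|=\frac{1}{2}r_{k}$. The finitely many disjoint intervals $L_{I}$ with $I\in\mathcal{D}_{0}\cup\dots\cup\mathcal{D}_{n-1}$ can be completed to a partition of $I_{0}$ into intervals. For this partition the left side of (\ref{energy}) is at least $\frac{n}{768}$. As $n$ is arbitrary, (\ref{energy}) holds for no finite $\mathcal{E}^{\ast}$.

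\subsection{The norm inequality}

\begin{lemma}
\label{bessel}Let $\Phi$ be a bounded odd Borel function with $|\Phi(t)|\leq C/|t|$, and put
\begin{equation*}
v_{k}\equiv r_{k}\sup_{t\in F_{k}}|\Phi(t)-\Phi(r_{k})|,\qquad k\geq0.
\end{equation*}
Then $\Vert\Phi\ast(f\sigma)\Vert_{L^{2}(\omega)}\leq\left(2C+\Vert v\Vert_{\ell^{2}}\right)\Vert f\Vert_{L^{2}(\sigma)}$.
\end{lemma}

\begin{proof}
The kernel is bounded and the measures are finite, so by Fubini's theorem and duality it suffices to bound the $L^{2}(\sigma)$ norm of
\begin{equation*}
Sg(y)\equiv\int\Phi(x-y)\,g(x)\,d\omega(x),\qquad\text{where }\Vert g\Vert_{L^{2}(\omega)}=1.
\end{equation*}
The Haar functions $h_{I}\equiv2^{k/2}(\mathbf{1}_{I_{+}}-\mathbf{1}_{I_{-}})$, $I\in\mathcal{D}_{k}$, $k\geq0$, are orthonormal in $L^{2}(\omega)$.

Let $I\in\mathcal{D}_{k}$ and $y\in L_{I}$. For $x\in I_{\pm}$, oddness and (\ref{near}) show that $\Phi(x-y)$ differs from $\pm\Phi(r_{k})$ by at most $v_{k}/r_{k}$. For $x$ in any other interval of $\mathcal{D}_{k}$, (\ref{far}) gives $|\Phi(x-y)|\leq C/r_{k-1}$. Hence
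\begin{equation*}
|Sg(y)|\leq\frac{C}{r_{k}}\left|\int_{I_{+}}g\,d\omega-\int_{I_{-}}g\,d\omega\right|+\frac{v_{k}}{r_{k}}\int_{I}|g|\,d\omega+\frac{C}{r_{k-1}}\int|g|\,d\omega,
\end{equation*}
where, here and in the next display, the last term is absent if $k=0$. Multiplying by $|L_{I}|_{\sigma}^{1/2}=2^{k/2}r_{k}$, and using Cauchy-Schwarz and (\ref{sparse}), we get
\begin{equation*}
\Vert\mathbf{1}_{L_{I}}Sg\Vert_{L^{2}(\sigma)}\leq C\,|\langle g,h_{I}\rangle_{\omega}|+v_{k}\,\Vert\mathbf{1}_{I}g\Vert_{L^{2}(\omega)}+C\,2^{k/2}16^{-k}.
\end{equation*}
The $\ell^{2}(\mathcal{D})$ norm of the left side is $\Vert Sg\Vert_{L^{2}(\sigma)}$. For the three terms on the right we use, in turn, Bessel's inequality, the disjointness of the intervals in $\mathcal{D}_{k}$, and $\#\mathcal{D}_{k}=2^{k}$:
\begin{equation*}
\sum_{I\in\mathcal{D}}|\langle g,h_{I}\rangle_{\omega}|^{2}\leq1,\qquad
\sum_{k\geq0}v_{k}^{2}\sum_{I\in\mathcal{D}_{k}}\Vert\mathbf{1}_{I}g\Vert_{L^{2}(\omega)}^{2}=\Vert v\Vert_{\ell^{2}}^{2},\qquad
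\sum_{k\geq1}2^{k}\cdot2^{k}16^{-2k}=\frac{1}{63}.
\end{equation*}
The triangle inequality in $\ell^{2}(\mathcal{D})$ now proves the lemma.
\end{proof}

Apply the lemma with $C=8$ and $\Phi(t)=\eta(|t|)K_{\flat}(t)$, where $\eta=\eta_{\varepsilon,R}$. By (\ref{flat}),
\begin{equation*}
v_{k}=\sup_{t\in F_{k}}|\eta(t)-\eta(r_{k})|,
\end{equation*}
which is at most the variation of $\eta$ on $F_{k}$. The intervals $F_{k}$ are disjoint, so $\Vert v\Vert_{\ell^{2}}\leq\sum_{k}v_{k}\leq V$. Thus $H_{\flat}$ satisfies (\ref{norm}) with $\mathfrak{N}=16+V$, uniformly in $\varepsilon$ and $R$. Together with Subsection \ref{fails}, this proves Theorem \ref{main}. \qed

\section{Failure of gradient ellipticity\label{noflat}}

To prove Theorem \ref{general} we let the intervals $L_{I}$ shrink slowly relative to $I$. Put $\lambda_{k}\equiv\frac{1}{4}(k+1)^{-1/2}$, and let $\delta$ be as in (\ref{standard}). By hypothesis we can successively choose positive numbers $r_{0},r_{1},\dots$ that satisfy (\ref{sparse}) and
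\begin{equation*}
r_{k}^{2}\,|K'(r_{k})|\leq\lambda_{k}^{\delta}.
\end{equation*}
Construct $\mathcal{D}$, $\omega$ and $\sigma$ from these numbers as in Section \ref{cantor}, but replace (\ref{LF}) by
\begin{equation*}
L_{I}\equiv[c_{I}-\lambda_{k}r_{k},\,c_{I}+\lambda_{k}r_{k}],\qquad F_{k}\equiv[(1-2\lambda_{k})r_{k},\,(1+2\lambda_{k})r_{k}].
\end{equation*}
Both families are still pairwise disjoint, (\ref{far}) is unchanged, and (\ref{near}) holds because $2r_{k+1}\leq\lambda_{k}r_{k}$. So Lemma \ref{bessel} holds with the same proof.

By (\ref{standard}) and the choice of $r_{k}$ we have $|K'|\lesssim\lambda_{k}^{\delta}r_{k}^{-2}$ on $F_{k}$, and hence $r_{k}|K(t)-K(r_{k})|\lesssim\lambda_{k}^{1+\delta}$ for $t\in F_{k}$. For $\Phi(t)=\eta(|t|)K(t)$ with $\eta=\eta_{\varepsilon,R}$, this gives
\begin{equation*}
v_{k}\leq r_{k}\sup_{t\in F_{k}}\Bigl(|K(t)-K(r_{k})|+|K(r_{k})|\,|\eta(t)-\eta(r_{k})|\Bigr)\lesssim\lambda_{k}^{1+\delta}+\sup_{t\in F_{k}}|\eta(t)-\eta(r_{k})|.
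\end{equation*}
Since $\sum_{k}\lambda_{k}^{2+2\delta}<\infty$, we obtain $\Vert v\Vert_{\ell^{2}}\lesssim1+V$, and (\ref{norm}) follows. Inequality (\ref{generation}) also remains valid, and its right side is now $\lambda_{k}^{2}/48$. Since $\sum_{k}\lambda_{k}^{2}=\infty$, condition (\ref{energy}) fails as before. This proves Theorem \ref{general}. \qed

\medskip

In particular, a counterexample does not require flat spots. The elliptic kernel
\begin{equation*}
K(t)=\frac{\sqrt{2}+\sin\log|t|}{t},\qquad t^{2}K'(t)=\sqrt{2}\left(\cos\left(\log|t|+\tfrac{\pi}{4}\right)-1\right),
\end{equation*}
is real analytic and strictly decreasing on $(0,\infty)$, and Theorem \ref{general} applies to it.

\begin{thebibliography}{LaSaShUr}

\bibitem[EiNaVo]{EiNaVo} V. Eiderman, F. Nazarov and A. Volberg, \textit{The $s$-Riesz transform of an $s$-dimensional measure in $\mathbb{R}^{2}$ is unbounded for $1<s<2$}, arXiv:1109.2260.

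\bibitem[HuMuWh]{HuMuWh} R. Hunt, B. Muckenhoupt and R. Wheeden, \textit{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem[Hyt]{Hyt} T. Hyt\"{o}nen, \textit{The two-weight inequality for the Hilbert transform with general measures}, arXiv:1312.0843.

\bibitem[Lac]{Lac} M. T. Lacey, \textit{Two weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem[Lac2]{Lac2} M. T. Lacey, \textit{The two weight inequality for the Hilbert transform: a primer}, arXiv:1304.5004.

\bibitem[LaSaShUr]{LaSaShUr} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \textit{Two weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem[LaSaUr]{LaSaUr} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, \textit{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

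\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \textit{Two weight estimate for the Hilbert transform and corona decomposition for non-doubling measures}, arXiv:1003.1596.

\bibitem[Saw]{Saw} E. T. Sawyer, \textit{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem[Saw2]{Saw2} E. T. Sawyer, \textit{Energy conditions and twisted localizations of operators}, arXiv:1801.03706.

\bibitem[SaShUr1]{SaShUr1} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \textit{A two weight theorem for $\alpha$-fractional singular integrals with an energy side condition}, Rev. Mat. Iberoam. \textbf{32} (2016), 79--174.

\bibitem[SaShUr2]{SaShUr2} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \textit{A counterexample in the two weight theory for Calder\'{o}n-Zygmund operators} (also circulated as \textit{Failure of necessity of the energy condition}), arXiv:1607.06071.

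\bibitem[SaShUr3]{SaShUr3} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \textit{Energy counterexamples in two weight Calder\'{o}n-Zygmund theory}, Int. Math. Res. Not. IMRN \textbf{2021}, no. 21, doi:10.1093/imrn/rnz269.

\end{thebibliography}

\end{document}
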